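# Tight cost bounds for sybil-proof query incentive networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang, Yu and Zhang gave a sybil-proof mechanism that propagates a query $h$ levels down a Galton–Watson tree with branching factor $b>1$ at expected cost $O(h^2)$. We reduce the cost to $O(h)$, against a larger class of attacks, and prove matching upper and lower bounds for every $h$. We also address their question about worst-case cost. For $b\ge2$ the optimal worst-case cost is $\Theta(h)$. For $1<b<2$, answer rarity $n$ and $\log_b n\le h\le n^{o(1)}$, the optimum in their class of mechanisms is $\Theta(n^\alpha)$, where $\alpha=\log\frac1{b-1}\big/\log\frac b{b-1}$.

## 1. Introduction

### 1.1 Model

We use the model of Chen, Wang, Yu and Zhang [4], which builds on Kleinberg and Raghavan [5].

**Network.** Each vertex of the infinite $d$-ary tree independently connects to $k$ uniformly chosen children with probability $f_k$. Let $\Psi(x)=\sum_{k=0}^d f_kx^k$ and $b=\Psi'(1)>1$. The network is the component of the root. Each non-root vertex is an agent and independently holds an answer with probability $p=1/n$. Put $q=1-p$.

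**Honest play.** An honest agent that holds an answer reports it and does not propagate the query. An honest agent without an answer propagates the query if its depth is less than $h$, and passes up all reports.

**Attacks.** An agent knows its depth, whether it holds an answer, and how many children it has. It may replace itself by a tree of identities (sybils), whose top is attached to its parent. When it propagates the query, it attaches each child to one identity of its choice, or drops that child. It may place its own answer, if it has one, at any set of its identities. Later it may suppress any reports or refuse to forward an answer. Its payoff is the expected total payment to its identities. The *apparent depth* of an answer counts sybils.

In [4], all children must be attached to the same sybil. The general case is raised there as a question in a footnote to Section 2.4.

**Mechanisms.** A level-$h$ mechanism ignores answers of apparent depth greater than $h$. If any other answers are reported, it selects one. Payments are nonnegative, and every non-root identity on the selected path receives at least $1$. The mechanism is *sybil-proof* if honest play is a Nash equilibrium.

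A mechanism is *oblivious* if it pays only the selected path, and the payment $r(i,j)$ to position $i$ depends only on $i$ and the path length $j$. The framework of [4] consists of oblivious mechanisms with one of two selection rules.

- **RW:** walk down from the root until an answer is reached, each time moving to a uniformly random child that reported an answer.
- **SP:** keep only the answers of smallest apparent depth, then apply RW.

Under honest play, let $E$ be the expected total payment. Let $B$, the *budget*, be the worst-case total payment. Let $P$ be the probability that an answer exists within depth $h$.

Throughout, $C,c>0$ and all implied constants depend only on the offspring law. As in [4], we assume $n\ge n_0$ for a constant $n_0$. The level $h\ge1$ is arbitrary. Put
$$\ell_*=\lfloor\log_b n\rfloor,\qquad \ell=\min\{h,\ell_*\},\qquad N=b^\ell,\qquad \pi=pN .$$
Thus $N=\Theta(\min\{n,b^h\})$. We will see that $P=\Theta(\pi)$.

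### 1.2 Previous results

The best general bound we know of in this model is $E=O(h^2)$ [4, Theorem 1.2]. It is attained by a *direct referral* mechanism, which pays $1$ to every identity on the path except the answer holder and its parent. That mechanism can pay an amount exponential in $h$, even when $b>2$ and $h=O(\log n)$. Avoiding this is posed as an open problem in [4].

Fixed-payment contracts cost $O(\log n)$ when $b>2$ and the failure probability is a constant. They cost $n^{\Omega(1)}$ when $b<2$ or when high success probability is required [1, 5]. They are sybil-proof [4]. Split contracts [3] cost $O(\log n)$ for all $b>1$ at constant failure probability, but they are not sybil-proof [4].

Later work [6, 7] studies the stronger ex post requirement $r(i,j)\ge r(i,j+1)+r(i+1,j+1)$. With minimum payment $1$, this forces $r(i,j)\ge2^{h-j}$. Babaioff, Dobzinski, Oren and Zohar [2] obtain small payments in a different model, with several complete $d$-ary trees, $d\ge3$, and a uniformly random winner.

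### 1.3 New results

Our upper bounds hold against all the attacks above. Our lower bounds use only attacks allowed in [4].

**Theorem 1 (expected cost).** For every $b>1$, the minimum expected cost of a sybil-proof level-$h$ mechanism is
$$\Theta(P\,h)\ \text{ if } f_0+f_1>0,\qquad\qquad \Theta(P\min\{h,\log n\})\ \text{ if } f_0=f_1=0 .$$
The upper bounds are attained by an oblivious direct referral mechanism with SP selection. The lower bounds hold for all mechanisms, oblivious or not.

**Theorem 2 (budget, $b\ge2$).** If $b\ge2$, there is a sybil-proof oblivious SP mechanism with $B=O(h)$. Every level-$h$ mechanism has $B\ge h$.

**Theorem 3 (budget, $b<2$).** Let $1<b<2$, $\kappa=\log b/\log\frac1{b-1}$ and $\alpha=1/(1+\kappa)$.

(a) Every sybil-proof oblivious mechanism with SP or RW selection satisfies
$$B\,(E/P)^\kappa\ge cN .$$
In particular, $B\ge cN^\alpha$.

(b) For a constant $\delta>0$, there is a sybil-proof oblivious SP mechanism with $B\le CN^\alpha(1+hN^{-\delta})$.

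Hence the optimal budget in this class is $\Theta(N^\alpha)$ whenever $h\le n^\delta$.

For example, let $\zeta$ be the extinction probability. By Lemma 4(c) below, some $h=\Theta(\log n)$ gives $P\ge1-\zeta-1/n$. In this high-probability regime the optimal expected cost is $\Theta(\log n)$, compared with $O(\log^2n)$ in [4]. For $b\ge2$, the cost $O(\log n)$ can be guaranteed on every outcome.

We take the direct referral structure from [4]. The idea of paying a holder what it could earn by cloning itself appears in [2, 4], and the threshold $b=2$ first appeared, for fixed-payment contracts, in [5]. The analysis in [4] uses only that sybils cannot increase an agent's winning probability. We compute that probability exactly and use its decrease.

## 2. The distance to the nearest answer

Let $M_v\in\{0,1,\dots,\infty\}$ be the distance from an agent $v$ to the nearest answer in its subtree, counting $v$ itself. Define
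$$u_m=\Pr(M_v\ge m),\qquad \mu_m=\Pr(M_v=m),\qquad \nu_m=\mu_mu_{m+1}^{d-1},\qquad \rho_m=\frac{\mu_m}{\mu_{m-1}}\ \ (m\ge1).$$
Then $u_0=1$, $u_{m+1}=q\Psi(u_m)$ and $\mu_0=p$. The $u_m$ are positive and strictly decreasing, so $\mu_m>0$. The depth $L$ of the nearest answer in the network satisfies $\Pr(L=j)=\mu_j/q$ for $j\ge1$.

Parts (a)–(c) of the next lemma are close to estimates in [4, Section 3].

**Lemma 4.** There are constants $\theta,\varepsilon\in(0,1)$ such that, for $n\ge\max\{2,b^2\}$:

(a) $b\ge\rho_1\ge\rho_2\ge\cdots$.

(b) $pb^me^{-Cpb^m}\le\nu_m\le\mu_m\le pb^m$. In particular, $\mu_m$ and $\nu_m$ are $\Theta(pb^m)$ for $m\le\ell_*$.

(c) $\mu_{m+t}\le C\theta^t\mu_m$ for $m\ge\ell_*$ and $t\ge0$.

(d) $\rho_{\ell_*+1}\le(1-\varepsilon)\rho_{\ell_*}$.

(e) If $f_0=f_1=0$, then $\rho_{m+1}\le C\theta^{m-\ell_*}$ for $m\ge\ell_*$.

*Proof.* Since $\mu_m=q(\Psi(u_{m-1})-\Psi(u_m))$ and $\mu_{m-1}=u_{m-1}-u_m$,
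$$\rho_m=q\sum_{k\ge1}f_k\sum_{t=0}^{k-1}u_{m-1}^{\,t}u_m^{\,k-1-t}.\tag{1}$$
This gives (a), and hence $\mu_m\le pb^m$.

(b) For $m\ge1$ we have $u_m\le q$, so (1) gives $\rho_m\ge bu_m^d$. Thus $\nu_m\ge pb^m\prod_{t=1}^{m+1}u_t^d$. Let $Z_t$ be the number of vertices in the first $t$ generations of the subtree of $v$, counting $v$. By Jensen's inequality,
$$u_t=\mathbb E\,q^{Z_t}\ge q^{\mathbb EZ_t}\ge \exp\!\big(-2pb^t/(b-1)\big).$$
Multiplying these bounds proves (b).

(c) By (b), $\mu_{\ell_*}\ge c$. Fix an integer $T>\max\{1,4/c\}$. If $\rho_{\ell_*+T}>1-1/T$, then (a) gives $\mu_{\ell_*+t}\ge c(1-1/T)^T\ge c/4$ for $1\le t\le T$. This contradicts $\sum_m\mu_m\le1$. So $\rho_m\le1-1/T$ for all $m\ge\ell_*+T$. The remaining ratios are at most $b$, and (c) follows.

(d) Choose $k\ge2$ with $f_k>0$. Every term of (1) is nonincreasing in $m$. The term with this $k$ and $t=0$ gives
$$\rho_{\ell_*}-\rho_{\ell_*+1}\ge qf_k\big(u_{\ell_*}^{k-1}-u_{\ell_*+1}^{k-1}\big)\ge qf_k\mu_{\ell_*}^{k-1}\ge c.$$
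Now use $\rho_{\ell_*}\le b$.

(e) Here every monomial in (1) has positive degree, so $\rho_{m+1}\le bu_m$. The subtree is infinite, so $M_v<\infty$ almost surely. Hence $u_m=\sum_{t\ge m}\mu_t\le C\theta^{m-\ell_*}$ by (c). ∎

Increase $\theta$ if necessary so that $\theta\ge1/b$, and also $\theta\ge b-1$ when $b<2$. Decrease $\varepsilon$ so that $\varepsilon\le1-1/b$. Put $\eta=\sqrt\theta$. Fix $n_0\ge\max\{2,b^2\}$ so that $q^{d-1}\ge1-\varepsilon/2$ for $n\ge n_0$. In particular $\ell_*\ge2$.

Lemma 4(b) and (c) give
$$\mu_\ell\ge c\pi,\qquad \mu_j\le C\pi\theta^{|j-\ell|}\quad(0\le j\le h).\tag{2}$$
Hence $P=\Theta(\pi)$. We also use
$$\sum_{m\ge0}\theta^{|m-\ell|+|m+t-\ell|}\le C\eta^t\qquad(t\ge0),\tag{3}$$
which holds because the exponent is at least $(t+|m-\ell|)/2$.

## 3. A criterion for sybil-proofness

Define
$$s_i(j)=\frac{\mu_j}{\mu_{j-i}}=\rho_{j-i+1}\cdots\rho_j\qquad(1\le i\le j\le h),$$
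and $s_i(j)=0$ for $j>h$. By Lemma 4(a), $s_i(j)$ is nonincreasing in $j$ and at most $b^i$. Also,
$$\frac{s_i(j+1)}{s_i(j)}=\frac{\rho_{j+1}}{\rho_{j+1-i}}\qquad(i\le j<h).\tag{4}$$

**Lemma 5.** Use SP selection. Let $v$ be an agent at depth $i$, and let all other agents be honest. Suppose that, if reached, $v$ submits reports whose smallest apparent depth is $j$. Then the probability that $v$ is reached and one of these answers is selected is $s_i(j)/(qd^i)$.

*Proof.* Assume $j\le h$, as otherwise both sides are zero. The event is determined by $j$ and by randomness outside the subtree of $v$, including the tie-breaking above $v$. That randomness is independent of the subtree. So the probability is a function $y(j)$ that does not depend on the strategy of $v$.

If $v$ is honest, then $j=i+M_v$. In that case the selected answer has depth $j$ and comes through $v$ with probability $y(j)\mu_{j-i}$. By symmetry among the $d^i$ vertices at depth $i$, this equals $d^{-i}\Pr(L=j)=d^{-i}\mu_j/q$. ∎

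All our mechanisms use SP selection and rewards of the form
$$r(j,j)=a_j,\qquad r(i,j)=R_i+x_i\mathbf 1\{j=i+1\}\quad(i<j),\tag{5}$$
where $a_j,R_i\ge1$ and $x_i\ge0$. Thus $R_i$ is a forwarding fee and $x_i$ is a direct referral bonus. Define
$$\Delta_i(m)=s_i(i+1+m)-s_i(i+2+m)\ge0,$$
$$V_i=\sum_{m\ge0}\nu_m\Delta_i(m),\qquad W_i(k)=\sum_{m\ge0}\mu_m\,s_i(i+1+k+m).$$

**Lemma 6.** The mechanism (5) is sybil-proof if the following two conditions hold for every $1\le i<h$. First, for $i<j\le h$,
$$s_i(i)\,a_i\ge s_i(j)\,(R_i+\dots+R_{j-1}+x_{j-1}+a_j).\tag{H}$$
Second, for $1\le k<h-i$,
$$R_iV_i+pq^{d-1}s_i(i+1)\,x_i\ \ge\ (R_{i+1}+\dots+R_{i+k})\,W_i(k)+p\,s_i(i+k+1)\,x_{i+k}.\tag{F}$$

*Proof.* An agent at depth $h$ cannot gain, because deeper answers are ignored. Fix an agent $v$ at depth $i<h$.

Define the *value* of an answer of apparent depth $j$ as $s_i(j)$ times the total payment to the identities of $v$ if that answer is selected. Condition on the subtree of $v$, and omit the common positive factor from Lemma 5. Whatever reports $v$ submits, its payoff is at most the largest value of an answer available to it. Refusing to forward earns nothing.

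Suppose $v$ holds an answer. Honest play earns $s_i(i)a_i$. An answer of apparent depth $j>i$ has value at most the right side of (H). So $v$ cannot gain.

Suppose $v$ holds no answer. Condition on its number of children, $\xi\le d$. Let child $y$ be attached to an identity at depth $i+k_y$. Dropping $y$ is equivalent to taking $k_y=h$. The variables $M_y$ are independent, each with law $\mu$. Put
$$g(m)=s_i(i+1+m)\,\big(R_i+x_i\mathbf 1\{m=0\}\big),$$
$$e_k(m)=s_i(i+1+k+m)\,\big(R_{i+1}+\dots+R_{i+k}+x_{i+k}\mathbf 1\{m=0\}\big)\qquad(1\le k<h-i).$$
Set $e_k=0$ for all other $k\ge0$, and let these functions vanish at $m=\infty$.

An answer at distance $m$ from child $y$ has value $g(m+k_y)+e_{k_y}(m)$, which is nonincreasing in $m$. Let
$$D=\{y:k_y\ge1\},\qquad M=\min_yM_y,\qquad M'=\min_y(M_y+k_y).$$
Honest play earns $\mathbb E\,g(M)$. The attack earns at most
$$\mathbb E\,g(M')+\sum_{y\in D}\mathbb E\,e_{k_y}(M_y).$$

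For $y\in D$ and $m\ge0$, consider the event that $M_y=m$ and $M_{y'}>m$ for every other child $y'$. These events are disjoint, and each has probability $\mu_mu_{m+1}^{\xi-1}\ge\nu_m$. On such an event, $M=m$ and $M'\ge m+1$. Since $g(M)\ge g(M')$ always,
$$\mathbb E\,g(M)-\mathbb E\,g(M')\ge|D|\sum_{m\ge0}\nu_m\big(g(m)-g(m+1)\big).$$
The sum on the right is the left side of (F). For $1\le k<h-i$, the expectation $\mathbb E\,e_k(M_y)$ is the right side of (F), and otherwise it is zero. So the attack earns at most $\mathbb E\,g(M)$. ∎

The next lemma estimates $V_i$ and $W_i(k)$. Write $\beta_k=b^{1-k}/(b-1)$.

**Lemma 7.** Let $1\le i<\ell$ and $k\ge1$.

(a) $W_i(k)\le C\pi(\eta^k+\eta^i)$. If $f_0=f_1=0$, then $W_i(k)\le C\pi\eta^k$.

(b) $V_i\ge c\pi$.

(c) $W_i(k)\le(\beta_k+C\eta^i)\,V_i$.

*Proof.* (a) With $t=m+k+1$,
$$W_i(k)=\sum_{m\ge0:\ t+i\le h}\frac{\mu_m\,\mu_{t+i}}{\mu_t}.$$
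If $t\le\ell$, then $\mu_m/\mu_t\le Cb^{-k}$ by Lemma 4(b). By (2), these terms sum to at most $C\pi b^{-k}$.

Terms with $t>\ell$ occur only if $\ell=\ell_*$. For them, $\mu_{t+i}/\mu_t\le C\theta^i$ by Lemma 4(c), so they sum to at most $C\pi\theta^i$. If $f_0=f_1=0$, Lemma 4(c) and (e) also give
$$\mu_{t+i}/\mu_t\le C\rho_{t+1}\le C\theta^{t-\ell}.$$
By (2) and (3), these terms then sum to at most $C\pi\eta^k$.

(b) We have $s_i(\ell+1)\le(1-\varepsilon)s_i(\ell)$. This is trivial if $h=\ell$, and otherwise follows from (4) and Lemma 4(a), (d). Keeping only the term $m=\ell-i-1$ of $V_i$ and using Lemma 4(b),
$$V_i\ge\varepsilon\,\nu_{\ell-i-1}\,\frac{\mu_\ell}{\mu_{\ell-i}}\ge c\pi .$$

(c) Substitute $s_i(i+1+k+m)=\sum_{t\ge m+k}\Delta_i(t)$ to get
$$W_i(k)=\sum_{t\ge0}\Delta_i(t)\sum_{0\le m\le t-k}\mu_m .$$
The inner sum is at most $1$. By Lemma 4(b), it is also at most
$$\beta_kpb^t\le\beta_k\nu_t+C(pb^t)^2.$$
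Use the first bound for $t\ge\ell$ and the second for $t<\ell$:
$$W_i(k)\le\beta_kV_i+C\sum_{t<\ell}(pb^t)^2s_i(i+1+t)+s_i(i+1+\ell).$$

For $t<\ell$ we have $\mu_{t+1}\ge cpb^t$ and $pb^t\le\theta^{\ell-t}$. So by (2), each summand is at most $C\pi\theta^{|t-\ell|+|t+i+1-\ell|}$. By (3), the sum is at most $C\pi\eta^i$.

The last term vanishes unless $h>\ell$. In that case $\ell=\ell_*$ and $\pi\ge1/b$, and the term is at most $C\theta^i$ by Lemma 4(c). Therefore $W_i(k)\le\beta_kV_i+C\pi\eta^i$. Now apply (b). ∎

## 4. Expected cost: proof of Theorem 1

### 4.1 The mechanism

Let $H=h$ if $f_0+f_1>0$, and $H=0$ otherwise. Define
$$w_j=b^{\ell-j}(1+H\eta^j)\quad(j\le\ell),\qquad w_j=w_\ell\quad(j>\ell).$$
These weights are nonincreasing and at least $1$. For a large constant $K\ge1$, use
$$R_i=1,\qquad x_i=Kw_{i+1},\qquad a_i=K^2w_i .\tag{6}$$

**Lemma 8.** Let $1\le i<h$.

(a) If $j\in\{i,i+1\}$ and $j<j'\le h$, then $s_i(j')w_{j'}\le(1-\varepsilon)s_i(j)w_j$.

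(b) $kW_i(k)\le Cp\,s_i(i+1)w_{i+1}$ for all $k\ge1$.

(c) $(j-i)s_i(j)\le Cs_i(i)w_i$ for $i<j\le h$.

*Proof.* (a) By monotonicity we may take $j'=j+1$. If $j<\ell$, then $w_{j+1}\le w_j/b$. If $j\ge\ell$, then $\ell=\ell_*\ge2$. By (4) and Lemma 4(a), (d),
$$s_i(j+1)/s_i(j)\le\rho_{\ell_*+1}/\rho_2\le1-\varepsilon.$$

(b) Since $p\,s_i(i+1)=\mu_{i+1}/\rho_1\ge\mu_{i+1}/b$, it suffices to prove $kW_i(k)\le C\mu_{i+1}w_{i+1}$.

First let $i<\ell$. Since $W_i(k)=0$ for $k\ge h$, Lemmas 7(a) and 4(b) give
$$kW_i(k)\le C\pi(1+H\eta^i)\le C\mu_{i+1}w_{i+1}.$$

Now let $i\ge\ell$, so that $\ell=\ell_*\ge2$. By Lemma 4(a), the quantity
$$\frac{W_i(k)}{\mu_{i+1}}=\sum_{m\ge0}\frac{\mu_m}{\mu_{m+k+1}}\cdot\frac{\mu_{i+1+k+m}}{\mu_{i+1}}\cdot\mathbf 1\{i+1+k+m\le h\}$$
is nonincreasing in $i$. Since $w_{i+1}=w_\ell$, the claim follows from the case $i=\ell-1$.

(c) This is immediate for $j=i+1$. Otherwise put $k=j-i-1\ge1$. Then $p\,s_i(j)\le W_i(k)$ and $j-i\le2k$. Apply (b), and use $s_i(i+1)w_{i+1}\le s_i(i)w_i$. ∎

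**Sybil-proofness.** By Lemma 8(a) and (b), the right side of (F) is at most
$$p\,s_i(i+1)w_{i+1}\big(C+(1-\varepsilon)K\big).$$
The left side is at least $p\,s_i(i+1)w_{i+1}(1-\varepsilon/2)K$.

By Lemma 8(a) and (c), the right side of (H) is at most
$$s_i(i)w_i\big(C+K+(1-\varepsilon)K^2\big).$$
The left side is $s_i(i)w_iK^2$. Here $C$ does not depend on $K$, so both conditions hold for a large constant $K$. We fix such a $K$.

**Cost.** The total payment on a path of length $j$ is at most $j+2K^2w_j$. By (2), $\sum_{j\le h}j\mu_j\le C\pi\ell$. Also,
$$\sum_{j=1}^h\mu_jw_j\le\pi\sum_{j=1}^{\ell}(1+H\eta^j)+C\pi(1+H)\le C\pi(\ell+H).\tag{7}$$
Hence $E=O(P(\ell+H))$, which is the claimed upper bound in both cases.

### 4.2 The lower bound

Any level-$h$ mechanism pays at least $\ell$ when $L=\ell$. So $E\ge\ell\mu_\ell\ge cP\ell$. This proves the lower bound if $f_0=f_1=0$, and also if $h<2\ell_*$.

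Now let $f_0+f_1>0$ and $h\ge2\ell_*$. Let $v$ be an agent at depth $1$. Consider the following deviation: if $v$ has no answer, it replaces itself by a chain of $h-\ell_*$ identities and attaches all its children to the last one.

Let $G_v$ be the event that $v$ is connected to the root, $M_v=\ell_*$, and every other child connected to the root is a leaf without an answer. On $G_v$ the deviation reports an answer of apparent depth exactly $h$, and every reported answer passes through the whole chain. So $v$ receives at least $h-\ell_*\ge h/2$.

In equilibrium, the honest payoff of $v$ is therefore at least $(h/2)\Pr(G_v)$. Summing over $v$,
$$E\ge\frac h2\sum_v\Pr(G_v)=\frac h2\,\mu_{\ell_*}\sum_{k\ge1}kf_k(qf_0)^{k-1}\ge ch\,\Psi'(f_0/2).$$
Since $f_0+f_1>0$, we have $\Psi'(f_0/2)>0$. This completes the proof of Theorem 1. ∎

**Remark.** The improvement requires different rewards from those in [4]. Those rewards satisfy $x_i\ge(h-i)\sum_{j=i+1}^h\mu_j/\mu_{i+1}$ and $a_j\ge\sum_{i\ge j}x_i$. For $h\ge\ell_*$, their bonuses cost $\Omega(h\ell_*)$ in expectation, and their holders at depth $\ell_*$ cost $\Omega((h-\ell_*)^2)$. The total is $\Omega(h^2)$.

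## 5. Small budgets: proofs of Theorems 2 and 3(b)

The large payments in (6) occur near the root. We replace the bonuses there by forwarding fees.

Fix $1\le\tau\le\ell$, and put
$$\sigma=\max\{1,1/(b-1)\},\qquad z=1+h\eta^\tau,\qquad T_i=R_i+\dots+R_h .$$
Note that $w_\tau\le zb^{\ell-\tau}$. For $\tau\le i\le h$, keep the rewards (6). For $i=\tau-1,\dots,1$, set
$$R_i=\sigma R_{i+1}+A\eta^iT_{i+1}+Azb^{i-\tau},\qquad x_i=0,\qquad a_i=T_i+2K^2w_\tau,\tag{8}$$
where $A$ is a large constant. Every bonus is at most $Kw_\tau$, and $a_j\le K^2w_\tau$ for $j\ge\tau$. Hence
$$B\le T_1+2K^2w_\tau.\tag{9}$$

**Lemma 9.** For a sufficiently large constant $A$, this mechanism is sybil-proof for every $\tau$.

*Proof.* Conditions (H) and (F) at depth $i$ involve only rewards with index at least $i$. So they hold for $i\ge\tau$ by Section 4.1. Let $i<\tau$.

In (H), the sum $R_i+\dots+R_{j-1}+x_{j-1}+a_j$ equals $a_i$ if $j<\tau$. If $j\ge\tau$, it is at most $T_i+(K+K^2)w_\tau\le a_i$. Since $s_i(j)\le s_i(i)$, (H) holds.

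For (F), first note that
$$\beta_k\sum_{t=1}^k\sigma^{1-t}\le\sigma.\tag{10}$$
For $b\ge2$, this follows from $k2^{1-k}\le1$. For $b<2$, it follows from $\sum_{t=0}^{k-1}(b-1)^t\le(1+(b-1))^{k-1}$.

By (8), $R_{i+t}\le\sigma^{1-t}R_{i+1}$ whenever $i<i+t\le\tau$. Among $R_{i+1},\dots,R_{i+k}$, exactly $m=\max\{0,i+k-\tau\}$ have index greater than $\tau$, and each of these equals $1$. Since $mb^{-m}$ is bounded, $\beta_km\le Cb^{i-\tau}$. Lemma 7(c) and (10) now give
$$(R_{i+1}+\dots+R_{i+k})W_i(k)\le\big(\sigma R_{i+1}+Cb^{i-\tau}+C\eta^iT_{i+1}\big)V_i .$$
By Lemma 7(b), the bonus term satisfies
$$p\,s_i(i+k+1)\,x_{i+k}\le pb^i\,Kzb^{\ell-\tau}=K\pi zb^{i-\tau}\le Czb^{i-\tau}V_i .$$
These constants do not depend on $A$. For large $A$, the two bounds sum to at most $R_iV_i$, which proves (F). ∎

**Proof of Theorem 2.** Here $\sigma=1$. Take $\tau=\ell$. Unrolling (8), and using that $T_t$ decreases in $t$, gives
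$$R_i=1+A\sum_{t=i}^{\ell-1}\big(\eta^tT_{t+1}+zb^{t-\ell}\big)\le C\eta^iT_{i+1}+Cz\qquad(i<\ell).$$
Thus $T_i\le(1+C\eta^i)T_{i+1}+Cz$. The product $\prod_{i\ge1}(1+C\eta^i)$ converges, and $T_\ell\le h$. Therefore
$$T_1\le C(h+\ell z)=C(h+\ell+h\ell\eta^\ell)\le Ch .$$
Also $w_\ell\le1+h$, so (9) gives $B=O(h)$. Conversely, $\Pr(L=h)>0$, so every level-$h$ mechanism has $B\ge h$. ∎

**Proof of Theorem 3(b).** Here $\sigma=1/(b-1)>1$, and $\sigma\eta>1$ by our choice of $\theta$. Since $R_t\ge\sigma R_{t+1}$ for $t<\tau$, we have $T_i\le CR_i+h$ for $i\le\tau$. So (8) gives
$$R_i\le\sigma(1+C\eta^i)R_{i+1}+C(h\eta^i+z)\qquad(i<\tau).$$
Unrolling from $R_\tau=1$,
$$R_1\le C\Big(\sigma^\tau+\sum_{i<\tau}\sigma^i(h\eta^i+z)\Big)\le Cz\sigma^\tau .$$
Also $h\le h(\sigma\eta)^\tau\le z\sigma^\tau$. Hence
$$T_1\le Cz\sigma^\tau,\qquad B\le Cz\,(\sigma^\tau+b^{\ell-\tau}).\tag{11}$$

Take $\tau=\lceil(1-\alpha)\ell\rceil$. Since $b=\sigma^\kappa$ and $1-\alpha=\kappa\alpha$, both $\sigma^\tau$ and $b^{\ell-\tau}$ are $O(N^\alpha)$. Finally, $z\le1+hN^{-\delta}$ with $\delta=(1-\alpha)\log_b(1/\eta)$. This proves (b).

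If $h\le n^\delta$, then $hN^{-\delta}=O(1)$, because either $N=b^h$ or $N\ge n/b$. So in that range $B=O(N^\alpha)$. ∎

## 6. The budget lower bound: proof of Theorem 3(a)

Both selection rules can be run from the bottom up. An honest holder nominates its own answer. An identity without an answer nominates one of its children's nominees, if there is one. Under RW it chooses uniformly among them, and under SP it chooses uniformly among the shallowest. The root's nominee is selected.

For $1\le i\le j\le h$, define the following quantities under honest play.

- $\lambda_j$ is the probability that the selected answer has depth $j$.
- $\omega_i(j)$ is the probability that a reached agent at depth $i$ nominates an answer of depth $j$.
- $y_i(j)$ is the sum, over agents $v$ at depth $i$, of the probability that $v$ is reached and that a nominee of depth $j$ submitted by $v$ would be selected.

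As in Lemma 5, the event defining $y_i(j)$ depends only on randomness outside the subtree of $v$. Hence $\lambda_j=y_i(j)\,\omega_i(j)$. A union bound over children gives
$$\omega_i(j)\le b\,\omega_{i+1}(j)\qquad(i<j).\tag{12}$$
The same bound at the root, together with $\omega_j(j)=p$, gives $\lambda_j\le pb^j$.

Let
$$Q_i=\sum_{j=i+1}^h\lambda_j\,r(i,j)$$
be the total expected payment to non-holders at depth $i$.

Fix $i\le h-2$. Let an agent at depth $i$ that has no answer insert one sybil between itself and all its children. The lower identity then behaves exactly like an honest non-holder at depth $i+1$. So, for $j\ge i+2$, the probability that the agent is a non-holder and nominates an answer of apparent depth $j$ is $\omega_{i+1}(j)$.

Summing the equilibrium conditions of the agents at depth $i$, and using (12),
$$Q_i\ge\sum_{j=i+2}^hy_i(j)\,\omega_{i+1}(j)\big(r(i,j)+r(i+1,j)\big)\ge\frac1b\big(Q_i-\lambda_{i+1}r(i,i+1)+Q_{i+1}\big).$$
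Since $\lambda_{i+1}r(i,i+1)\le Bpb^{i+1}$, this gives
$$Q_{i+1}\le(b-1)Q_i+Bpb^{i+1}.$$
Put $\sigma=1/(b-1)>1$. Iterating from $Q_1\le E$, we get
$$Q_\tau\le\sigma^{1-\tau}E+CBpb^\tau\qquad(1\le\tau<\ell).$$

If $L=\ell$, the selected answer has depth greater than $\tau$, and position $\tau$ is paid at least $1$. Thus $Q_\tau\ge\Pr(L=\ell)\ge c\pi$.

Put $\bar E=E/P$, so that $1\le\bar E\le B$. Dividing by $\pi$ and using $P=\Theta(\pi)$, we obtain a constant $\gamma\in(0,1]$ such that
$$\gamma\le\bar E\sigma^{-\tau}+Bb^{\tau-\ell}\qquad(\tau\ge1).$$
For $\tau\ge\ell$ this holds trivially, since $B\ge1$.

Choose the least $\tau\ge1$ with $\bar E\sigma^{-\tau}\le\gamma/2$. Then $Bb^\tau\ge\gamma N/2$, while $b^\tau=(\sigma^\tau)^\kappa\le C\bar E^\kappa$. Hence $B\bar E^\kappa\ge cN$. Since $\bar E\le B$, it follows that $B\ge cN^\alpha$. ∎

**Remark (the trade-off is attained).** Let $1<b<2$, and take the mechanism of Section 5 with any $\tau\ge1$ satisfying
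$$\log_{1/\eta}h\le\tau\le(1-\alpha)\ell.$$
Then $z\le2$. A path of length $j$ costs at most $T_1+2K^2w_j$, so (7) and (11) give $E/P=O(\sigma^\tau)$ and $B=O(b^{\ell-\tau})$. Thus $B(E/P)^\kappa=O(N)$, matching Theorem 3(a).

## 7. Scope

As in [4], sybil-proofness here is a Nash equilibrium property, and sybils are created before reports return. We do not address collusion. Theorems 1 and 2 are optimal among all level-$h$ mechanisms. Theorem 3 is optimal among oblivious SP and RW mechanisms for $h\le n^\delta$. Whether other mechanisms admit smaller budgets when $b<2$ remains open.
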